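\documentclass[11pt, a4paper]{article}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{remark}{Remark}
\newtheorem{corollary}{Corollary}
\newtheorem{example}{Example}

\newenvironment{proofof}[1]{\medskip\noindent{\it Proof of Theorem \ref{#1}.}}{\hfill$\square$\medskip}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}

\title{On the number of periodic solutions of Kepler type problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the periodic solutions of $u''\pm u/|u|^{q+1}=\lambda h(t)$ with no topological conditions on the forcing term. In the repulsive case, in any dimension $n\ge 2$, every nowhere vanishing $h$ of class $C^1$ gives at least
\[(1-o(1))\,\frac{\sqrt q}{\pi}\int_0^1|\lambda h(t)|^{\frac{q+1}{2q}}\,dt\]
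periodic solutions as $\lambda\to\infty$. The lower bounds known so far did not grow with $\lambda$. For the attractive Kepler problem in the plane, we prove that every $C^1$ forcing term of zero average admits a periodic solution without collisions, both for all large $\lambda$ and for all small $\lambda$.

{\bf MSC 2020}: 34C25, 34B16, 37J46, 70F05.
\end{abstract}

\section{Introduction}

We are concerned with the singular periodic problem
\begin{equation}
\label{equa}
\left\{
\begin{array}{c}
u''(t)\pm\dfrac{u(t)}{|u(t)|^{q+1}}=\lambda h(t)\\[2mm]
u(t+1)=u(t)
\end{array}
\right.
\end{equation}
where $n\ge2$, $q\ge2$, $\lambda>0$ and $h:\R\to\R^n$ is continuous and $1$-periodic. The central force is attractive for the sign $+$ and repulsive for the sign $-$. By a solution we always mean a $C^2$ function with values in $\R^n\setminus\{0\}$, so collisions are not allowed.

Suppose that the average $\overline h$ is zero, and let $H$ be a periodic function with $H''=-h$. Amster, Haddad, Ortega and Ure\~na related problem \eqref{equa} to the topology of the curve $H$.

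\begin{theorem}[\cite{AHOU}]
\label{oldthm}
Let $n=2$. If $\R^2\setminus Im(H)$ has $r$ bounded connected components, then \eqref{equa} has at least $r$ solutions for all large $\lambda$.
\end{theorem}

Amster and Haddad \cite{AH} raised this bound in the repulsive case, to $r+s$, where $s$ counts the different winding numbers of $H$ around these components, and to $2r$ for generic forcing terms. For a generic knot $H$ in $\R^3$ with tunnel number $t(H)$ they found $2t(H)+1$ solutions. They also showed that the repulsive problem has no solution if $Im(H)$ lies on a line.

None of these bounds grows with $\lambda$, and they say nothing when $Im(H)$ is an arc. Two questions remain: how many solutions are there, and is a topological condition needed at all? We address both.

In section \ref{repulsive} we prove that, if $h$ is of class $C^1$ and does not vanish, then the repulsive problem has at least
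\begin{equation}
\label{weyl}
(1-o(1))\,\lambda^{\frac{q+1}{2q}}\,\frac{\sqrt q}{\pi}\int_0^1|h(t)|^{\frac{q+1}{2q}}\,dt
\end{equation}
solutions as $\lambda\to\infty$. This holds in every dimension, and neither the loops nor the knot type of $H$ enter the formula.

The solutions of \cite{AHOU,AH} are found on the scale $|u|\sim\lambda$, whereas ours live on the scale $|u|\sim\lambda^{-1/q}$. There the forcing term presses the particle against the repulsive centre. The particle oscillates rapidly along the direction of $-h(t)$, and the transversal directions are hyperbolic. We obtain two solutions for each admissible number of oscillations. Thus \eqref{weyl} counts resonant frequencies, much as Weyl's law counts eigenvalues. For the scalar singular equation of Lazer and Solimini \cite{LS}, multiplicity results based on the Poincar\'e--Birkhoff theorem are well known \cite{FMZ,BFG}, and the coupling of a twist with a non-resonant linear system is studied in \cite{FG}. Our proof combines these ideas with the adiabatic invariance of the action \cite[\S52]{Ar}.

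In section \ref{genericity} we check that the hypothesis holds on an open and dense set of $C^1$ forcing terms of zero average, and we treat generic continuous forcing terms. In section \ref{examples} we show that the exponent and the constant in our theorem are optimal, and we give some examples.

Sections \ref{large} and \ref{small} deal with the attractive Kepler problem, $q=2$. Here \emph{generalized} periodic solutions, which may collide with the centre, are known to exist for every smooth $h$ \cite{BOZ,BDP,BOV,Zh}. Solutions without collisions have been obtained under symmetry or non-degeneracy assumptions, as in \cite{AC,BO}, or under the topological conditions above; see the introduction of \cite{BDP} for a survey. We remove these assumptions at both ends of the range of $\lambda$. If $n=2$, $h$ is of class $C^1$ and $\overline h=0$, then \eqref{equa} has a solution for all large $\lambda$ (Theorem \ref{thmlarge}) and for all small $\lambda$ (Theorem \ref{thmsmall}).

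Two points are not settled here. We do not know whether the planar attractive problem is always solvable for intermediate values of $\lambda$. Also, the example that attains \eqref{weyl} has non-zero average, and we prove no matching upper bound when $\overline h=0$.

\subsection{Preliminaries}

We shall use the following version of the Conley--Zehnder theorem \cite{CZ}; see \cite{Ch,Sz}. The pairs $(\varphi,I)\in\R^2$ and $(y,Y)\in\R^{n-1}\times\R^{n-1}$ are canonical coordinates.

\begin{theorem}
\label{cz}
Let $\mu_1,\mu_2>0$ and
\[\mathcal H=-\frac{\mu_1}2I^2+\frac{\mu_2}2\left(|Y|^2-|y|^2\right)+\mathcal R(t,\varphi,I,y,Y).\]
Assume that $\mathcal R$ is continuous, $1$-periodic in $t$ and $2\pi$-periodic in $\varphi$, and that its first and second derivatives with respect to $(\varphi,I,y,Y)$ are continuous and bounded. Then the Hamiltonian system of $\mathcal H$ has two $1$-periodic solutions which do not differ by a shift of $\varphi$ in $2\pi\Z$.
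\end{theorem}

The reason is that the kernel of the quadratic part of the action consists of the constant values of $\varphi$. The saddle point reduction then gives a function on $S^1\times\R^d$ which is the sum of a non-degenerate quadratic form on $\R^d$ and a function with bounded gradient. Such a function has at least two critical points.

Throughout the paper, $c$ and $C$ denote positive constants that do not depend on $\lambda$.

\section{The repulsive case}
\label{repulsive}

For a continuous $1$-periodic function $p:\R\to\R^n$, let $N(p)\le\infty$ be the number of $1$-periodic solutions of
\begin{equation}
\label{rep}
u''-\frac u{|u|^{q+1}}=p(t).
\end{equation}
Our estimate survives bounded perturbations of the forcing term, so we define
\[N_*(p)=\min_{\|g\|_\infty\le1}N(p+g),\qquad W(p)=\frac{\sqrt q}\pi\int_0^1|p(t)|^{\frac{q+1}{2q}}\,dt,\]
where $g$ ranges over continuous $1$-periodic functions. Clearly $N\ge N_*$.

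\begin{theorem}
\label{thmrep}
Let $n\ge2$ and $q\ge2$. If $h$ is of class $C^1$ and $h(t)\ne0$ for all $t$, then
\[\liminf_{\lambda\to\infty}\frac{N_*(\lambda h)}{W(\lambda h)}\ge1.\]
\end{theorem}

No condition on $\overline h$ is required. In the proof $p=\lambda h+g$ with $\lambda\ge1$, and all the estimates are uniform for $\|g\|_\infty\le1$.

We begin by passing to a frame that follows $h$. Put
\[f=|h|,\qquad\Omega=\lambda^{\frac{q+1}{2q}},\]
and notice that $\Omega/\lambda\to0$. An oriented vector bundle over the circle is trivial, so there is a $1$-periodic $C^1$ map $R:\R\to SO(n)$ whose first column is $-h/f$. The matrix $B=R^{-1}R'$ is skew-symmetric. In the variables $\xi,\eta$ given by
\[u=\lambda^{-1/q}R\xi,\qquad u'=\lambda^{-1/q}\,\Omega\,R\eta,\]
equation \eqref{rep} becomes
\[\xi'=\Omega\eta-B\xi,\qquad\eta'=\Omega\left(\frac\xi{|\xi|^{q+1}}-fe_1\right)-B\eta+\frac\Omega\lambda R^{-1}g.\]
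Write $\xi=(x,y)$ and $\eta=(X,Y)$, with $x,X\in\R$. For $x>0$ this system has the Hamiltonian
\begin{equation}
\label{ham}
\Omega\left(K(x,X,f)+\frac{|Y|^2}2-\frac12\int_0^{|y|^2}(x^2+s)^{-\frac{q+1}2}ds\right)-\langle\eta,B\xi\rangle-\frac\Omega\lambda\langle g,R\xi\rangle,
\end{equation}
where
\[K(x,X,f)=\frac{X^2}2+\frac{x^{1-q}}{q-1}+fx.\]

For each constant $f>0$, the function $K$ is proper and strictly convex on $\{x>0\}$, with its minimum at $(f^{-1/q},0)$. The other level sets are closed curves. Let $2\pi I$ be the area enclosed by such a curve, and let $\phi\in\R/2\pi\Z$ be the normalized time along it, measured from the point where $x$ is largest. Then $(\phi,I)$, with $I>0$, are canonical coordinates which depend smoothly on $f$. We write $K=E(I,f)$ and denote the frequency by $\omega=\partial_IE>0$.

\begin{lemma}
\label{actionangle}
${}$
\begin{enumerate}
\item For $f=f(t)$, the change $(x,X)\mapsto(\phi,I)$ adds to the Hamiltonian a term $f'(t)\,\Theta(\phi,I,f(t))$, with $\Theta$ smooth and $2\pi$-periodic in $\phi$.
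\item Locally uniformly in $f$, we have $\omega\to\sqrt q\,f^{\frac{q+1}{2q}}$ as $I\to0$, and $\omega\to0$ as $I\to\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
The derivative of the change of variables with respect to $f$ is an area preserving vector field on an annulus. Its flux through a curve $I=\mathrm{const}$ vanishes, because the enclosed area $2\pi I$ does not depend on $f$. Hence it has a single-valued Hamiltonian, which proves the first claim.

The first limit is the frequency of small oscillations, since $\partial_x^2K=qf^{(q+1)/q}$ at the minimum. For the second, the equation $\ddot x=x^{-q}-f$ gives $\ddot x\ge-f$. So the time needed to go from $x_{\max}$ to $f^{-1/q}$ is at least $(2(x_{\max}-f^{-1/q})/f)^{1/2}$, which tends to infinity with $I$.
\end{proof}

Next we modify the Hamiltonian so that Theorem \ref{cz} applies. Let
\[\omega_0=\sqrt q\int_0^1f(t)^{\frac{q+1}{2q}}dt,\qquad\hbox{so that}\qquad W(\lambda h)=\frac{\Omega\,\omega_0}\pi.\]
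Fix $0<\alpha<\beta<\omega_0$, and $\delta>0$ with $\alpha-\delta>0$ and $\beta+\delta<\omega_0$. By Lemma \ref{actionangle} there are $0<I_-<I_+$ such that $\int_0^1\omega(I,f(t))\,dt$ is at least $\beta+\delta$ for $0<I\le I_-$ and at most $\alpha-\delta$ for $I\ge I_+$.

Choose smooth functions $\chi,\chi_0,\psi:\R\to[0,1]$ as follows. The functions $\chi$ and $\chi_0$ have compact support in $(0,\infty)$, with $\chi=1$ on $[I_-/2,2I_+]$ and $\chi_0=1$ on the support of $\chi$. The function $\psi$ equals $1$ on $[0,1]$ and $0$ on $[2,\infty)$. Let $\ell$ be the decreasing affine function with $\ell(I_-)=\beta+\delta$ and $\ell(I_+)=\alpha-\delta$. For all real $I$, set
\[\tilde\omega(I,f)=\chi_0(I)\,\omega(I,f)+(1-\chi_0(I))\,\ell(I).\]
Then
\begin{equation}
\label{twist}
\int_0^1\tilde\omega(I,f(t))\,dt\quad\left\{
\begin{array}{ll}
\ge\beta+\delta&\hbox{for } I\le I_-,\\
\le\alpha-\delta&\hbox{for } I\ge I_+.
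\end{array}\right.
\end{equation}
Let $\tilde E$ be the primitive of $\tilde\omega$ in $I$ which agrees with $E$ at $I_-$. With $x$ and $X$ regarded as functions of $(\phi,I,f(t))$, define
\[a(t,\phi,I,s)=1+\chi(I)\psi(s)\left((x^2+s)^{-\frac{q+1}2}-1\right),\]
\[P=f'\Theta-\langle\eta,B\xi\rangle-\frac\Omega\lambda\langle g,R\xi\rangle,\]
and finally
\[\tilde{\mathcal H}=\Omega\left(\tilde E(I,f)+\frac{|Y|^2}2-\frac12\int_0^{|y|^2}a\,ds\right)+\chi(I)\,\psi(\rho^2)\,P,\]
where $\rho^2=|y|^2+|Y|^2$. This is the Hamiltonian \eqref{ham}, written in the new variables, in the region
\begin{equation}
\label{region}
I_-/2\le I\le2I_+,\qquad\rho\le1.
\end{equation}
Observe that $c\le a\le C$ everywhere, and that the gradient of $\chi\psi P$ is bounded independently of $\lambda$.

By a \emph{$k$-solution} we mean a solution of the system of $\tilde{\mathcal H}$ such that $I,y,Y$ are $1$-periodic and $\phi(t+1)=\phi(t)+2\pi k$.

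\begin{lemma}
\label{two}
For every $k\in\Z$ there are two $k$-solutions which do not differ by a shift of $\phi$ in $2\pi\Z$.
\end{lemma}

\begin{proof}
In the variable $\varphi=\phi-2\pi kt$ the Hamiltonian is
\[\tilde{\mathcal H}(t,\varphi+2\pi kt,I,y,Y)-2\pi kI,\]
which is $1$-periodic in $t$. Since $\tilde\omega=\ell$ for large $|I|$, and $a=1$ outside a bounded set of values of $(I,s)$, it has the form required in Theorem \ref{cz}, with $\mu_1=-\Omega\ell'$ and $\mu_2=\Omega$.
\end{proof}

The next two lemmas are the {\sl a priori} estimates that keep these solutions in the region \eqref{region}. They are uniform in $k$.

\begin{lemma}
\label{transversal}
Every $k$-solution satisfies $\|\rho\|_2\le C/\Omega$ and $\|\rho\|_\infty^2\le C/\Omega$.
\end{lemma}

\begin{proof}
We have $y'=\Omega Y+O(1)$ and $Y'=\Omega ay+O(1)$, with $a$ evaluated at $s=|y|^2$. Therefore
\[\langle y,Y\rangle'\ge c\,\Omega\rho^2-C\rho.\]
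Integration over a period gives $c\,\Omega\|\rho\|_2^2\le C\|\rho\|_2$, which is the first bound. The same equations give $|(\rho^2)'|\le C(\Omega\rho^2+\rho)$, whence
\[\|\rho\|_\infty^2\le\|\rho\|_2^2+C\left(\Omega\|\rho\|_2^2+\|\rho\|_2\right)\le C/\Omega.\qedhere\]
\end{proof}

\begin{lemma}
\label{adiabatic}
As $\lambda\to\infty$, uniformly over all $k$-solutions,
\[\phi'=\Omega\,\tilde\omega(I,f)+O(1),\qquad\max_t|I(t)-I(0)|\to0.\]
\end{lemma}

\begin{proof}
By Lemma \ref{transversal}, $\Omega\rho^2$ is bounded, and $\psi(\rho^2)=1$ along the solution when $\lambda$ is large. The derivatives of $\Omega\int_0^{|y|^2}a\,ds$ with respect to $\phi$ and $I$ are $O(\Omega\rho^2)$. This proves the formula for $\phi'$.

Since $B$ is skew-symmetric, $\langle\eta,B\xi\rangle$ vanishes for $y=Y=0$, so its derivative in $\phi$ is $O(\rho)$ on the support of $\chi$. With $\Theta_1=\chi\Theta$ we obtain
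\begin{equation}
\label{Iprime}
I'=-f'(t)\,\partial_\phi\Theta_1+O\left(\Omega\rho^2+\rho+\Omega/\lambda\right).
\end{equation}
In particular $I'=O(1)$. By Lemma \ref{transversal}, the remainder in \eqref{Iprime} tends to zero in $L^1(0,1)$.

On the support of $\chi$ we have $\tilde\omega=\omega\ge c$. Thus, along the solution,
\[\frac d{dt}\left(\frac{\Theta_1}\omega\right)=\Omega\,\partial_\phi\Theta_1+O(1).\]
It follows that $F(t)=\int_0^t\partial_\phi\Theta_1$ satisfies $|F|\le C/\Omega$ and $|F'|\le C$ on $[0,1]$. For any $b\in C^1[0,1]$, an integration by parts gives
\[\left|\int_0^tf'F'\right|\le C\|f'-b\|_\infty+\frac C\Omega\|b\|_{C^1}.\]
As $b$ may be taken uniformly close to $f'$, the left hand side tends to zero uniformly in $t$. The claim now follows from \eqref{Iprime}.
\end{proof}

\begin{proofof}{thmrep}
Let $k$ be an integer with
\begin{equation}
\label{range}
\alpha\le\frac{2\pi k}\Omega\le\beta,
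\end{equation}
and consider a $k$-solution. The function $\tilde\omega$ is globally Lipschitz in $I$, so Lemma \ref{adiabatic} gives
\[\frac{2\pi k}\Omega=\frac1\Omega\int_0^1\phi'\,dt=\int_0^1\tilde\omega(I(0),f(t))\,dt+o(1).\]
For large $\lambda$, this and \eqref{twist} force $I_-<I(0)<I_+$. By Lemmas \ref{transversal} and \ref{adiabatic}, the whole solution lies in the interior of the region \eqref{region}. Hence it defines a $1$-periodic solution $u$ of \eqref{rep}.

The function $u$ determines $I$, $y$, $Y$ and $\phi$ modulo $2\pi$, and therefore it determines $k$. So Lemma \ref{two} provides two different solutions for each $k$ satisfying \eqref{range}, and different values of $k$ give different solutions. We conclude that
\[N_*(\lambda h)\ge\frac{(\beta-\alpha)\,\Omega}\pi-2=\frac{\beta-\alpha}{\omega_0}\,W(\lambda h)-2\]
for all large $\lambda$. It remains to let $\alpha\to0$ and $\beta\to\omega_0$.
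\end{proofof}

\begin{remark}
For fixed $\alpha$ and $\beta$, these solutions satisfy $c\le\lambda^{1/q}|u|\le C$, and $u/|u|$ converges uniformly to $-h/|h|$. In particular, they are different from the solutions of Theorem \ref{oldthm}.
\end{remark}

\section{Genericity}
\label{genericity}

Let $\tilde C^i$ be the Banach space of $1$-periodic functions of class $C^i$ with values in $\R^n$ and zero average. For $n=1$ every such function vanishes somewhere, but for $n\ge2$ the situation is the opposite.

\begin{corollary}
\label{opendense}
There is an open and dense subset of $\tilde C^1$ on which $N(\lambda h)\ge(1-o(1))W(\lambda h)$ as $\lambda\to\infty$.
\end{corollary}

\begin{proof}
The set of nowhere vanishing functions is open, and we only have to show that it is dense. Let $h\in\tilde C^1$, $h\not\equiv0$. Choose a smooth periodic scalar function $b$ with $\overline b=1$ such that $h\ne0$ on the support of $b$. The image of $h$ has measure zero in $\R^n$, so there are arbitrarily small vectors $v$ outside it. The function $h-v+bv$ has zero average. It equals $h-v$ outside the support of $b$, and it is close to $h$ on that support. Hence it does not vanish when $v$ is small.
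\end{proof}

For continuous forcing terms, the generic bound $2r$ of \cite{AH} can be complemented as follows.

\begin{corollary}
For every $h$ in a residual subset of $\tilde C^0$,
\[\limsup_{\lambda\to\infty}\frac{N(\lambda h)}{W(\lambda h)}\ge1.\]
\end{corollary}

\begin{proof}
Let $O_j$ be the interior of the set of those $h\ne0$ for which $N(\lambda h)\ge(1-1/j)W(\lambda h)$ for some $\lambda\ge j$. Let $h_0\in\tilde C^1$ be nowhere vanishing, and fix $\lambda\ge j$ so large that $N_*(\lambda h_0)>(1-1/j)W(\lambda h_0)$. We have $N(\lambda h)\ge N_*(\lambda h_0)$ whenever $\|h-h_0\|_\infty\le1/\lambda$, and $W$ is continuous. So $h_0\in O_j$. By the previous proof, $O_j$ is dense in $\tilde C^0$. The required set is $\bigcap_jO_j$.
\end{proof}

\section{Some examples}
\label{examples}

First we show that neither the exponent nor the constant in Theorem \ref{thmrep} can be improved.

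\begin{prop}
If $h$ is a non-zero constant, then $N_*(\lambda h)\le W(\lambda h)+1$. Consequently $N_*(\lambda h)/W(\lambda h)\to1$ as $\lambda\to\infty$.
\end{prop}

\begin{proof}
We may assume that $h=-e_1$. Take $\lambda'\le\lambda$ positive, with $\lambda-\lambda'<1/2$, such that $\nu=W(\lambda'h)/2$ is not an integer. Consider the forcing term $-(\lambda'+g(t))e_1$, where $g$ is a small scalar function of zero average. The components of a periodic solution orthogonal to $e_1$ satisfy $y''=|u|^{-q-1}y$, so they vanish. The first component $x$ has constant sign, and integration shows that it is positive. Thus the problem reduces to
\[x''+\gamma(x)=-g(t),\qquad\gamma(x)=\lambda'-x^{-q}.\]

Let $g=0$. We have $\gamma'>0$ and
\[5(\gamma'')^2-3\gamma'\gamma'''=q^2(q+1)(2q-1)\,x^{-2q-4}>0.\]
By Schaaf's criterion \cite{Sc}, these two inequalities imply that the period has positive derivative with respect to the energy. It increases from $1/\nu$ to $\infty$. So the $1$-periodic solutions are a non-degenerate equilibrium and, for each integer $1\le k<\nu$, one non-degenerate circle of solutions $x_k(\cdot-\tau)$ of minimal period $1/k$. We may write
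\[x_k(t)=\sum_{j\ge0}c_{kj}\cos2\pi jkt,\]
and $c_{k1}\ne0$ because $x_k$ is strictly monotone on a half period.

Now let $g=\delta\sum_{1\le k<\nu}\kappa^k\cos2\pi kt$. The Melnikov function of the $k$-th circle is
\[\int_0^1g(t)\,x_k(t-\tau)\,dt=\frac\delta2\sum_{1\le j<\nu/k}\kappa^{jk}c_{kj}\cos2\pi jk\tau.\]
Fix $\kappa>0$ so small that each of these functions has exactly two critical points modulo $1/k$, both non-degenerate. For small $\delta>0$ there are then exactly two solutions near each circle, and one near the equilibrium.

There are no others. Indeed, every solution has $\int_0^1x^{-q}=\lambda'$. This bounds $\|x''\|_1$ and hence $\|x'\|_\infty$, and it shows that $x$ takes the value $(\lambda')^{-1/q}$. Together these facts bound $x$ above and away from zero. So, as $\delta\to0$, solutions can only accumulate at those of the unperturbed equation. The total is $2\lfloor\nu\rfloor+1\le W(\lambda h)+1$.
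\end{proof}

By rescaling, Theorem \ref{thmrep} holds for any period, with the integral in $W$ taken over one period.

\begin{example}
For $h(t)=e^{it}+27e^{3it}$, of period $2\pi$, five solutions were found in \cite{AHOU}, and eight in \cite{AH} for the repulsive case. Since $|h|\ge26$ and $2\sqrt2\cdot26^{3/4}>32$, the repulsive problem with $q=2$ has in fact more than $32\lambda^{3/4}$ solutions for large $\lambda$.
\end{example}

\begin{example}
The curve $H(t)=(\cos2\pi t,\cos4\pi t)$ runs back and forth along an arc of a parabola, so $r=0$ in Theorem \ref{oldthm}. However, $h(t)=4\pi^2(\cos2\pi t,4\cos4\pi t)$ does not vanish, and the number of solutions of the repulsive problem tends to infinity with $\lambda$.
\end{example}

The hypothesis $h\ne0$ cannot simply be dropped. If $\overline h=0$ and $h$ has a fixed direction up to sign, then the repulsive problem has no solutions at all \cite{AH}.

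\section{The attractive case with large forcing}
\label{large}

For the attractive Kepler problem there are no exceptional forcing terms.

\begin{theorem}
\label{thmlarge}
Let $n=q=2$, and let $h\not\equiv0$ be of class $C^1$ with $\overline h=0$. For all large $\lambda$, the attractive problem \eqref{equa} has a solution with non-zero winding number around the origin.
\end{theorem}

As in \cite{AHOU}, put $u=\lambda(z-H)$ and $\epsilon=\lambda^{-3}$. Then $v=z-H$ satisfies
\begin{equation}
\label{eqv}
v''=-\epsilon\frac v{|v|^3}+h(t).
\end{equation}
Up to a positive factor and an additive constant, the action of \eqref{equa} is
\[\mathcal A(z)=\int_0^1\left(\frac{|z'|^2}2+\frac\epsilon{|z-H|}\right)dt.\]
Let $\mathcal X$ be the set of $1$-periodic $H^1$ loops $z$ such that $z-H$ either vanishes somewhere or has non-zero winding number. We rely on the following result of Boscaggin, Dambrosio and Papini.

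\begin{theorem}[{\cite[Sections 2 and 3]{BDP}}]
\label{bdp}
The functional $\mathcal A$ attains its minimum on $\mathcal X$. For a minimizer, $v=z-H$ has finitely many zeros in each period and solves \eqref{eqv} away from them. At each zero, the direction $v/|v|$ and the energy $\mathcal E=\frac12|v'|^2-\epsilon/|v|$ have finite two-sided limits.
\end{theorem}

Let $m$ be the minimum value. We shall show that a collision costs more than $m$. The upper bound is obtained by averaging over a family of test loops, a device due to Marchal (see \cite{Che}).

\begin{lemma}
\label{upper}
For small $\epsilon$ we have $m\le C\epsilon\log(1/\epsilon)$.
\end{lemma}

\begin{proof}
Since $H$ is not constant, one of its components has non-vanishing derivative on a compact interval $J$. For $s\in J$ and $\zeta$ in the unit disc $D$, let
\[z_{s,\zeta}(t)=H(s)+\delta\,b(t-s)\,\zeta,\qquad b(t)=|\sin\pi t|^{2/3},\qquad\delta=\sqrt\epsilon.\]
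This loop belongs to $\mathcal X$, and its kinetic term is at most $C\epsilon$. For $\rho>0$ and $w\in\R^2$ we have $\int_D|\rho\zeta+w|^{-1}d\zeta\le C/(\rho+|w|)$. Averaging over $\zeta$ and $s$, we get
\[m\le C\epsilon+C\epsilon\int_0^1\!\!\int_J\frac{ds\,dt}{\delta\,b(t-s)+|H(t)-H(s)|}.\]

Fix $t$. The set where $s$ is within $\delta^3$ of $t$ modulo $1$ contributes at most $C\delta^{-1}\int_0^{\delta^3}\sigma^{-2/3}d\sigma\le C$ to the inner integral. Elsewhere $\delta\,b(t-s)\ge c\delta^3$. Moreover, by the choice of $J$, there is $s_t\in J$ such that $|H(t)-H(s)|\ge c|s-s_t|$ for all $s\in J$. So the remaining part is at most
\[C\int_J\frac{ds}{\delta^3+|s-s_t|}\le C\log(1/\delta).\qedhere\]
\end{proof}

\begin{lemma}
\label{lower}
If $\epsilon$ is small and a minimizer has a collision, then $m\ge c\,\epsilon^{3/4}$.
\end{lemma}

\begin{proof}
Shifting time, we may assume that $v(0)=0$; the constants below depend only on $\|h\|_{C^1}$. Put $\sigma=m^{1/3}$, which is small by Lemma \ref{upper}, and $V=|H'(0)|$. For $|t|\le\sigma$ we have $|z(t)-z(0)|\le\sqrt{2m\sigma}=\sqrt2\,\sigma^2$, and therefore
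\begin{equation}
\label{straight}
|v(t)+tH'(0)|\le C\sigma^2.
\end{equation}

We claim that $V\le M\sigma$ for some constant $M$. Suppose that $V>M\sigma$, with $M$ large. By \eqref{straight}, $|v|\le2V\sigma$ on $[-\sigma,\sigma]$ and $|v(\pm\sigma)|\ge V\sigma/2$. Also, the angle between $v(\sigma)$ and $v(-\sigma)$ is at least $\pi/2$.

The function $\mathcal E-\langle h,v\rangle$ is continuous and has derivative $-\langle h',v\rangle$. So the oscillation of $\mathcal E$ on $[-\sigma,\sigma]$ is at most $CV\sigma\le CV^2/M$. On the other hand,
\[\int_0^\sigma\mathcal E\,dt\ge\frac{|v(\sigma)|^2}{2\sigma}-m\ge\left(\frac18-\frac1{M^2}\right)V^2\sigma.\]
Hence $\mathcal E\ge V^2/12$ on $[-\sigma,\sigma]$. Away from the zeros of $v$, it follows that
\[(|v|^2)''=4\mathcal E+\frac{2\epsilon}{|v|}+2\langle h,v\rangle\ge\frac{V^2}4.\]
At a zero, $|v|^2|v'|^2=2\mathcal E|v|^2+2\epsilon|v|$ tends to $0$. Thus $|v|^2$ is $C^1$ and convex on $[-\sigma,\sigma]$, the function $|v|$ increases with $|t|$ on each side of $0$, and $|v(t)|\ge V|t|/3$.

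The angular momentum $v\wedge v'$ tends to $0$ at $t=0$ and has derivative $v\wedge h$. So $|v\wedge v'|\le C|t||v(t)|$, and the polar angle $\theta$ of $v$ satisfies
\[|\theta'|=\frac{|v\wedge v'|}{|v|^2}\le\frac{C|t|}{|v|}\le\frac CV.\]
By Theorem \ref{bdp}, $v/|v|$ is continuous at $t=0$. The angle between $v(\sigma)$ and $v(-\sigma)$ is therefore at most $C\sigma/V\le C/M$. For large $M$ this is a contradiction, and the claim is proved.

Now \eqref{straight} gives $|v|\le C\sigma^2$ on $[-\sigma,\sigma]$. Looking at the potential term of the action, we find $\sigma^3=m\ge c\,\epsilon/\sigma$, that is, $m\ge c\,\epsilon^{3/4}$.
\end{proof}

\begin{proofof}{thmlarge}
For small $\epsilon$ the bounds of Lemmas \ref{upper} and \ref{lower} are incompatible. So a minimizer has no collisions. It solves \eqref{eqv}, and its winding number is not zero by the definition of $\mathcal X$.
\end{proofof}

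\section{The attractive case with small forcing}
\label{small}

Boscaggin, Ortega and Zhao \cite{BOZ} proved that a small perturbation of the Kepler problem has many generalized periodic solutions. For a forcing term of zero average we can exclude collisions. Let $\hat h(j)$ denote the Fourier coefficients of $h$.

\begin{theorem}
\label{thmsmall}
Let $n\ge2$ and $q=2$, and let $h$ be continuous with $\overline h=0$. Let $k\ge1$ be such that $\hat h(jk)\ne0$ for some $j\ge1$. For all small $\lambda$, the attractive problem \eqref{equa} has two solutions close to the set of Keplerian ellipses of minimal period $1/k$.

In particular, there are at least two solutions for small $\lambda$. Unless $h$ is a trigonometric polynomial, their number tends to infinity as $\lambda\to0$.
\end{theorem}

The Keplerian motions of minimal period $1/k$, including the rectilinear ones, are
\begin{equation}
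\label{ellipse}
u(t)=(2\pi k)^{-2/3}\left(\xi_e(t)\,\mathbf a+\sqrt{1-e^2}\,\sin\vartheta\ \mathbf b\right),\qquad\xi_e=\cos\vartheta-e.
\end{equation}
Here $0\le e\le1$, the vectors $\mathbf a,\mathbf b$ are orthonormal, and $\vartheta$ is given by Kepler's equation
\[\vartheta-e\sin\vartheta=2\pi k(t-\tau),\qquad\tau\in\R.\]
These motions form a compact set $\overline{\mathcal M}$ of continuous loops. Let $\mathcal M$ be the open subset where $e<1$, which consists of the motions without collisions. Define
\[\Gamma(u)=\int_0^1\langle h,u\rangle\,dt.\]

\begin{lemma}
\label{extrema}
On $\overline{\mathcal M}$ we have $\min\Gamma<0<\max\Gamma$, and both extreme values are attained only in $\mathcal M$.
\end{lemma}

\begin{proof}
For fixed $\mathbf a$ and $\tau$, put
\[G(e)=(2\pi k)^{-2/3}\int_0^1\langle h(t),\mathbf a\rangle\,\xi_e(t)\,dt.\]
This is the mean of the values of $\Gamma$ at the two motions \eqref{ellipse} with vectors $\mathbf b$ and $-\mathbf b$. Recall the classical expansion in Bessel functions
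\[\xi_e(t)=-\frac{3e}2+\sum_{j\ge1}\frac2jJ_j'(je)\cos2\pi jk(t-\tau).\]
No coefficient vanishes identically in $e$. So, if $\Gamma$ were zero on $\overline{\mathcal M}$, we would have $\hat h(jk)=0$ for all $j\ge1$. As $\Gamma(-u)=-\Gamma(u)$, the first claim follows, and it is enough to prove the second one for the minimum.

Suppose that the minimum is attained at $e=1$, for some $\mathbf a$ and $\tau$. Then $G(1)=\min\Gamma<0$. Differentiating Kepler's equation at fixed $t$, we get
\[\partial_e\xi_e=-1-\frac{\sin^2\vartheta}{1-e\cos\vartheta}.\]
This is bounded, because $1-e\cos\vartheta\ge\frac12\sin^2\vartheta$. Except at the collision times, it converges as $e\to1$ to
\[-2-\cos\vartheta=-3-\xi_1.\]
The constant $-3$ contributes nothing to $G'$, since $\overline h=0$. By dominated convergence,
\[\lim_{e\to1}G'(e)=-G(1)>0.\]
Hence $G(e)<G(1)$ for $e$ slightly less than $1$. One of the two corresponding ellipses then has $\Gamma<\min\Gamma$, which is absurd.
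\end{proof}

\begin{proofof}{thmsmall}
The action of \eqref{equa} is $\mathcal K+\lambda\Gamma$, where $\mathcal K$ is the action of the unforced problem. The set $\mathcal M$ is a non-degenerate critical manifold of $\mathcal K$. Indeed, its initial conditions fill an open subset of an energy level, and the period is a function of the energy with non-zero derivative. So the $1$-periodic solutions of the linearized equation are exactly those tangent to $\mathcal M$.

We may therefore apply the Lyapunov--Schmidt reduction \cite{ACE} on any open set $U$ with compact closure in $\mathcal M$. For small $\lambda$ it gives a $C^1$ function near $\overline U$, of the form
\[\mathrm{const}+\lambda\Gamma+O(\lambda^2),\]
whose critical points correspond one-to-one to solutions of \eqref{equa} at distance $O(\lambda)$ from them.

By Lemma \ref{extrema}, we can choose $U$ containing all the points where $\Gamma$ is maximal or minimal. Then $\min\Gamma<\Gamma<\max\Gamma$ on $\partial U$. For small $\lambda$ the reduced function attains both its maximum and its minimum over $\overline U$ inside $U$, at different points. This gives two solutions.

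If $h\not\equiv0$, the hypothesis holds for $k=1$; if $h\equiv0$ there are infinitely many solutions. If $h$ is not a trigonometric polynomial, the hypothesis holds for infinitely many $k$, and the corresponding compact sets $\overline{\mathcal M}$ are disjoint. The last assertions follow.
\end{proofof}

\end{document}
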